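\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}

\def\Re{{\mathop{\rm Re}\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\aform}{\mathfrak a}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dx}{\,dx}

\begin{document}
\title{Does Boundary Dissipation Prevent Blow-up? Finite Lifespan for the
KdV Equation on a Bounded Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
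\maketitle

\begin{center}
\begin{minipage}{6in}
{\bf Abstract.}
We consider the Korteweg--de Vries equation on $(0,L)$ with the linear
boundary conditions $u(0)=0$, $u_x(L)=ku(L)$ and $u_{xx}(L)=\beta u(L)$.
They belong to the general class that goes back to Bubnov. This class is
locally well posed. Whether it is globally well posed has been an open
problem. We show that it is not.
\par\smallskip
If $k>0$, or if $k=0$ and $\beta<0$, then an open set of data in $L^2$
gives solutions that blow up in finite time. The set contains every large
multiple of a negative continuous profile, and the lifespan has an explicit
upper bound. The length and the transport coefficient are arbitrary.
Blow-up occurs even when the linearized equation generates an exponentially
stable contraction semigroup. It also occurs for boundary conditions
arbitrarily close to those of Colin and Ghidaglia.
\par\smallskip
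The proof tests the equation against a weight for which the multiplier
identity contains only boundary terms. The weight comes from the Lax
operator. The identity yields a barrier that moves to infinity in finite
time. An exponential weight shows that the dissipation at the left endpoint
is too weak to stop it.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

On the line, a Korteweg--de Vries (KdV) wave of finite energy exists for
all time. On an interval, energy can cross the endpoints. Boundary
conditions are usually chosen so that the linearized equation loses energy
there. Does this keep the nonlinear wave finite?

We ask this question for the problem
\begin{equation}\label{eq:pde}
\begin{gathered}
 u_t+cu_x+u_{xxx}+uu_x=0,\qquad 0<x<L,\qquad u(x,0)=u_0(x),\\
 u(0,t)=0,\qquad u_x(L,t)=k\,u(L,t),\qquad u_{xx}(L,t)=\beta\,u(L,t).
\end{gathered}
\end{equation}
Here $L>0$ and $c,k,\beta\in\R$. The customary value of $c$ is $1$. A
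smooth solution satisfies
\begin{equation}\label{eq:energyintro}
 \frac d{dt}\int_0^Lu^2\dx
 =-u_x(0,t)^2-(2\beta+c-k^2)\,u(L,t)^2-\frac23\,u(L,t)^3 .
\end{equation}
If $2\beta+c>k^2$, then both quadratic terms remove energy. We then call
the boundary conditions \emph{strictly dissipative}. The cubic term has no
sign, so \eqref{eq:energyintro} gives no bound for large solutions.

The local theory is well developed. Bubnov~\cite{Bubnov} introduced a
general class of dissipative boundary conditions for KdV. It contains
\eqref{eq:pde} when $\beta>k^2/2$. Kramer and Zhang~\cite{KZ} proved local
well-posedness in $H^s$, $s\ge0$, for that class. Capistrano-Filho, Sun and
Zhang~\cite{CSZ18} removed the dissipativity assumption, so that all $k$
and $\beta$ are covered. The case $k=\beta=0$ is the model of Colin and
Ghidaglia~\cite{CG}; see also~\cite{KRZ}. Its small solutions are
global~\cite{RUZ}. For the different conditions $u(0)=u(L)=u_x(L)=0$ the
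cubic term is absent, and all solutions are global~\cite{BSZ}. For the
general class it has been asked whether well-posedness is global, or
whether some solution blows up in finite time~\cite{KZ,CSZ18}. We refer
to the review~\cite{CSZ19} for the history of this problem.

The answer is that solutions blow up, even under strictly dissipative
conditions. Let $T^*(u_0)$ be the lifespan of the solution in $L^2$. Let
$\varphi$ be continuous on $[0,L]$ and positive on $(0,L]$. For every
$k>0$ and all $L,c,\beta$ we prove
\begin{equation}\label{eq:headline}
 T^*(-M\varphi)\le\frac{2+o(1)}{k\,\varphi(L)\,M}\qquad(M\to\infty).
\end{equation}
For $k=0$ and $\beta<0$ the lifespan is $O(M^{-1/2})$
(Theorem~\ref{thm:profile}). Both bounds follow from a criterion that is
open in $L^2$ (Theorem~\ref{thm:criterion}). The blow-up is therefore
stable, and it occurs for smooth compatible data. The $L^2$ norm tends to
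infinity, and so does the time integral of $u(L,t)^2$. Under strictly
dissipative conditions small solutions decay exponentially, so the two
behaviors coexist (Corollary~\ref{cor:dissipative}). The global problem
for the general class is thus settled in the negative. The single case
$k=\beta=0$ lies on the edge of our parameter range and is not decided here.

The order of \eqref{eq:headline} can be guessed. If we drop the linear
terms of the equation, then $u_t=-uu_x=-ku^2$ at $x=L$. A negative boundary
value then becomes infinite at time $1/(k\varphi(L)M)$. In one special case
this guess is exact. For $c=\beta=0$ and $k=1/L$ the function $u=-x/(T-t)$
solves \eqref{eq:pde}. These parameters are not dissipative, and the
dispersive term vanishes on this solution. For other data the wave may
break into rapid oscillations before the predicted time. The guess then
has no direct justification.

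The usual route to blow-up is also closed. Pokhozhaev~\cite{Pokhozhaev}
proved nonexistence of global solutions for some other boundary problems
for KdV by means of fixed test functions. For \eqref{eq:pde} a test
function $\phi$ must vanish at $x=0$, since $u_{xx}(0,t)$ is unknown. The
quadratic terms in the derivative of $\int u\phi\dx$ are then
$\frac12\int\phi'\,(u^2-u(L,t)^2)\dx$. They have no sign for any nonzero
$\phi$.

Our local theory follows the recent paper of Liu~\cite{Liu}. There Rosier's
multiplier $L+x$~\cite{Rosier} is taken as the weight of the inner product.
The multiplier identity then becomes an exact energy identity. It gives
Kato smoothing~\cite{Kato}, and this smoothing compensates for the
derivative in the nonlinearity. A second, exponential weight gives a
sharper spectral bound. In~\cite{Liu} these weights serve stability and
numerical approximation.

Three weights enter our proof. The weight $L+x$ gives the local theory, as
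in~\cite{Liu}. The second weight depends on the solution. It is $\psi^2$,
where $\psi$ solves the Schr\"odinger equation of the Lax pair~\cite{Lax}.
With this weight all interior terms cancel. What remains is a differential
equation for $r=\psi'(L)/\psi(L)$. Along one curve in the plane of $r$ and
the spectral parameter, its leading terms form a perfect square. The
coefficient $k$ adds a positive drift across that curve. This produces a
barrier that escapes to infinity in finite time. One term opposes the
drift, namely the flux through the left endpoint. The third weight is
exponential, as in Agmon's method~\cite{Agmon}. It shows that this flux is
exponentially small.

Several ingredients are known. The Riccati evolution of a Weyl function at
the boundary is standard in the inverse scattering approach to boundary
problems; see Fokas~\cite{Fokas} and Sakhnovich~\cite{Sakhnovich}. The
latter used it to obtain unbounded solutions in a quarter plane for certain
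prescribed boundary values. The factorization of a positive Schr\"odinger
operator is the Miura map~\cite{KPST}. Closest to our use of the Lax
operator is the work of Zhuo and Liu~\cite{ZL} on the control system with
$u(0)=u(L)=0$. They found that the spectral value $c/4$ is distinguished at
a Dirichlet endpoint. They also built a monotone moment from a zero-energy
solution. Lemmas~\ref{lem:positive} and~\ref{lem:virial} are in the same
spirit. We know of no earlier use of the moving barrier, and of no earlier
blow-up result for KdV under Bubnov's dissipative conditions.

Section~\ref{sec:local} contains the local theory and the decay of small
solutions. Section~\ref{sec:weight} introduces the weight $\psi^2$ and
derives the identities and estimates that come with it.
Section~\ref{sec:blowup} states and proves the blow-up theorems.

Functions are real unless stated otherwise, and $\norm\cdot_2$ is the norm
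of $L^2=L^2(0,L)$. A prime is a derivative in $x$, and a dot is a
derivative in $t$. We write $\log^+=\max\{\log,0\}$. Constants $C$ are
positive and depend only on $L,c,k,\beta$.

\section{The boundary value problem}\label{sec:local}

This section collects what we need about existence. The results are
essentially contained in~\cite{KZ,CSZ18}. We include short proofs based on
the weighted space of~\cite[Section~2]{Liu}, because we use a precise form
of the continuation and regularity statements. The parameters are arbitrary
unless we say otherwise.

\subsection{Energy and Kato smoothing}
Let $H$ be $L^2$ with the inner product $(f,g)_H=\int_0^Lfg\,(L+x)\dx$.
Put $W=\{f\in H^1(0,L):f(0)=0\}$. On $W$ we have
\begin{equation}\label{eq:agmon}
 \norm f_\infty^2\le2\norm f_2\norm{f'}_2 .
\end{equation}
Define
\[
 Af=-f'''-cf',\qquad
 D(A)=\{f\in H^3:f(0)=0,\ f'(L)=kf(L),\ f''(L)=\beta f(L)\}.
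\]
For $f\in D(A)$, integration by parts gives
\[
 2(Af,f)_H=-3\norm{f'}_2^2-Lf'(0)^2+c\norm f_2^2
 +\big\{2k-2L(2\beta+c-k^2)\big\}f(L)^2 .
\]
By \eqref{eq:agmon} there is therefore $\omega>0$ with
\begin{equation}\label{eq:garding}
 2(Af,f)_H\le-2\norm{f'}_2^2+2\omega\norm f_H^2,\qquad f\in D(A).
\end{equation}
The trajectory space is $\X_T=C([0,T];L^2)\cap L^2(0,T;W)$.

\begin{proposition}[Generation and Kato smoothing]\label{prop:linear}
The operator $A$ generates a $C_0$-semigroup $S(t)$ on $L^2$. Put
$\K g(t)=\int_0^tS(t-t')g(t')\,dt'$. There are constants $C_T$,
nondecreasing in $T$, such that
\begin{equation}\label{eq:kato}
 \norm{S(\cdot)f+\K g}_{\X_T}
 \le C_T\big(\norm f_2+\norm g_{L^1(0,T;L^2)}\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $z>\omega$. By \eqref{eq:garding} the boundary value problem $(z-A)f=0$
has only the zero solution. It is an ordinary differential equation of
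order three with three boundary conditions. Hence $z-A$ maps $D(A)$ onto
$L^2$. By the Lumer--Phillips theorem, $A-\omega$ generates a contraction
semigroup on $H$. For $f\in D(A)$ and $g\in C^1([0,T];L^2)$ the function
$y=S(\cdot)f+\K g$ is a classical solution, and
\[
 \frac d{dt}\norm y_H^2+2\norm{y'}_2^2
 \le2\omega\norm y_H^2+2\norm g_H\norm y_H .
\]
Gronwall's inequality gives \eqref{eq:kato}. The general case follows by
density.
\end{proof}

\subsection{The solution map}
A \emph{solution} on $[0,T]$ is a function $u\in\X_T$ with
$u=S(\cdot)u_0-\K(uu')$. We call it \emph{strong} if it also belongs to
$C([0,T];D(A))\cap C^1([0,T];L^2)$. The graph norm of $D(A)$ is equivalent
to the $H^3$ norm.

\begin{proposition}[Lifespan and regularity]\label{prop:local}
Every $u_0\in L^2$ has a unique solution on a maximal interval
$[0,T^*(u_0))$, and the following hold.
\begin{enumerate}[label=\rm(\roman*)]
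\item If $T^*<\infty$, then $\norm{u(t)}_2\to\infty$ as $t\uparrow T^*$.
\item Let $T<T^*(u_0)$ and $f_n\to u_0$ in $L^2$. Then $T^*(f_n)>T$ for
 large $n$, and the corresponding solutions converge to $u$ in $\X_T$.
\item If $u_0\in D(A)$, then $u$ is strong on $[0,T]$ for every $T<T^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:agmon} and H\"older's inequality in time,
\begin{equation}\label{eq:bilinear}
 \norm{(wy)'}_{L^1(0,T;L^2)}\le CT^{1/4}\norm w_{\X_T}\norm y_{\X_T}.
\end{equation}
Together with \eqref{eq:kato}, this gives a solution by contraction on an
interval of length $C^{-1}(1+\norm{u_0}_2)^{-4}$. Next let $w\in\X_T$ and
consider
\begin{equation}\label{eq:linearized}
 y=S(\cdot)f-\K\big((wy)'\big).
\end{equation}
We cut $[0,T]$ into short intervals and apply \eqref{eq:bilinear} on each.
This shows that \eqref{eq:linearized} has a unique solution in $\X_T$,
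which is locally Lipschitz in $(f,w)\in L^2\times\X_T$. The difference of
two solutions of \eqref{eq:pde} solves \eqref{eq:linearized}, with $w$
equal to their mean. Uniqueness follows. Iterating the local construction
gives (i) and (ii).

Let $u_0\in D(A)$ and put $f=Au_0-u_0u_0'\in L^2$. The function $v=u-u_0$
satisfies
\[
 v=\K f-\K\big(((u_0+v/2)v)'\big).
\]
For small $\eta>0$, \eqref{eq:kato} and \eqref{eq:bilinear} give
$\norm v_{\X_\eta}=O(\eta)$. The last term is then $O(\eta^{5/4})$, so
$v(\eta)/\eta\to f$ in $L^2$. The quotient $(u(\cdot+\eta)-u)/\eta$ solves
\eqref{eq:linearized} with datum $v(\eta)/\eta$ and coefficient
$(u(\cdot+\eta)+u)/2$. Hence it converges in $\X_T$. Thus
$u\in C^1([0,T];L^2)$ and $\dot u\in L^2(0,T;W)$. In particular
$u\in C([0,T];W)$ and $uu'\in C([0,T];L^2)$. The mild equation now shows
that $(S(\eta)u(t)-u(t))/\eta$ converges to $\dot u(t)+uu'(t)$. Hence
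$u(t)\in D(A)$, and $Au$ is continuous in $L^2$. This proves (iii).
\end{proof}

\subsection{Small solutions}
\begin{proposition}[Decay under strict dissipation]\label{prop:small}
Let $2\beta+c>k^2$. Then $S(t)$ is an exponentially stable contraction
semigroup on the unweighted space $L^2$. There are $\varepsilon_0,\nu>0$
such that every solution with $\norm{u_0}_2\le\varepsilon_0$ is global and
satisfies $\norm{u(t)}_2\le Ce^{-\nu t}\norm{u_0}_2$.
\end{proposition}
\begin{proof}
For complex $f\in D(A)$,
\begin{equation}\label{eq:dissip}
 2\Re\int_0^LAf\,\bar f\dx=-|f'(0)|^2-(2\beta+c-k^2)|f(L)|^2 .
\end{equation}
Hence $S(t)$ is a contraction. Let $(f_n)$ be bounded in $L^2$ and let
$t>0$. The functions $S(\cdot)f_n$ are bounded in $L^2(0,t;W)$, and their
time derivatives are bounded in $L^2(0,t;H^{-2})$. By the Aubin--Lions
lemma a subsequence converges in $L^2$ at some time before $t$, and hence
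at time $t$. Thus $S(t)$ is compact. A compact semigroup is exponentially
stable if all eigenvalues of its generator have negative real
part~\cite[Section~V.3]{EN}. If $Af=zf$ with $\Re z\ge0$, then
\eqref{eq:dissip} gives $f(L)=0$. The boundary conditions give
$f'(L)=f''(L)=0$, so $f=0$. This proves exponential stability.

Choose $t_0$ with $\norm{S(t_0)}\le1/4$. For small $u_0$, the contraction
argument works on $[0,t_0]$. It gives
$\norm u_{\X_{t_0}}\le C\norm{u_0}_2$ and
$\norm{u(t_0)}_2\le\frac14\norm{u_0}_2+C\norm{u_0}_2^2\le\frac12\norm{u_0}_2$.
Iteration completes the proof.
\end{proof}

\section{A weight generated by the solution}\label{sec:weight}

We now attach a family of weights to each state $u$. We first describe
them at a fixed time. We then follow them along a solution, which gives
exact identities. The last two subsections estimate the terms of these
identities that come from the left endpoint. The parameters are still
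arbitrary.

\subsection{The weight and its boundary value}
For $u\in L^2$ put
\[
 q=-u/6,\qquad Q=q-c/4 .
\]
For $s\ge0$ let $\psi_s$ solve
\begin{equation}\label{eq:ode}
 \psi''=(Q+s)\psi,\qquad \psi(0)=0,\quad\psi'(0)=1 .
\end{equation}
By the Volterra series, $\psi_s\in C^1[0,L]$ depends analytically on
$(u,s)\in L^2\times\R$. We define
\[
 b(s)=\psi_s(L),\qquad r(s)=\frac{\psi_s'(L)}{\psi_s(L)},\qquad
 \aform_s(f)=\int_0^L\big(f'^2+(Q+s)f^2\big)\dx,\quad f\in W .
\]
The function $r$ is the Weyl function at the right endpoint. We call $u$
\emph{nodeless} if $\psi_0>0$ on $(0,L]$. The nodeless states form an open
subset of $L^2$.

We shall differentiate with respect to the potential. Suppose that $Q+s$
is varied in the direction $g\in L^2$, and let $\delta\psi$ be the first
variation of $\psi=\psi_s$. Let $\chi$ be any solution of
$\chi''=(Q+s)\chi$. Then $(\delta\psi'\chi-\delta\psi\,\chi')'=g\psi\chi$,
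so
\begin{equation}\label{eq:variation}
 \delta\psi'(L)\chi(L)-\delta\psi(L)\chi'(L)=\int_0^Lg\,\psi\chi\dx .
\end{equation}
For $\chi=\psi$ and $b(s)\ne0$ the left side is $b(s)^2\,\delta r(s)$.

\begin{lemma}[The Weyl function as a minimum]\label{lem:form}
If $\aform_0(f)>0$ for all nonzero $f\in W$, then $u$ is nodeless and
$r(0)>0$. If $u$ is nodeless, then for every $s\ge0$ we have $\psi_s>0$ on
$(0,L]$, $\partial_sr(s)>0$ and
\begin{equation}\label{eq:ground}
 \aform_s(f)\ge r(s)f(L)^2,\qquad f\in W,
\end{equation}
with equality for $f=\psi_s$.
\end{lemma}
\begin{proof}
Suppose that $\psi_s$ has a zero $x_1\in(0,L]$. Then
$f_1=\psi_s\mathbf 1_{[0,x_1]}$ is a nonzero element of $W$ with $f_1(L)=0$
and $\aform_s(f_1)=0$. If $\aform_0$ is positive, this is impossible for
$s=0$. Then $r(0)b(0)^2=\aform_0(\psi_0)>0$.

If $\psi_s>0$ on $(0,L]$, put $m=\psi_s'/\psi_s$. Then $Q+s=m'+m^2$. Since
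$m=O(1/x)$ and $f^2=o(x)$ near zero, integration by parts gives
\[
 \aform_s(f)=r(s)f(L)^2+\int_0^L(f'-mf)^2\dx .
\]
This proves \eqref{eq:ground} whenever $\psi_s$ is positive. Let $u$ be
nodeless and $s>0$. A zero of $\psi_s$ would give
$0=\aform_s(f_1)=\aform_0(f_1)+s\norm{f_1}_2^2>0$. Hence $\psi_s$ is
positive. Finally, \eqref{eq:variation} with $g=1$ gives
$\partial_sr=b^{-2}\norm{\psi_s}_2^2>0$.
\end{proof}

\subsection{The exact identity}
Let $u$ be a strong solution. Then $q$ satisfies the boundary conditions of
\eqref{eq:pde} and
\begin{equation}\label{eq:q}
 \dot q=-q'''+(6q-c)q' .
\end{equation}
We write
\[
 p(t)=q(L,t),\qquad E(t)=\norm{q(t)}_2^2 .
\]
Both functions are continuous. The quantities $\psi_s$ and $b(s)$ are of
class $C^1$ in $(s,t)$, and so is $r(s)$ wherever $b(s)\ne0$.

\begin{proposition}[Only boundary terms remain]\label{prop:identity}
Fix $t$ and $s$. Let $\psi$ and $\chi$ solve $f''=(Q+s)f$, and put
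$w=\psi\chi$. Then
\begin{equation}\label{eq:flux}
 \int_0^L\dot q\,w\dx=\F(L)-\F(0),\qquad
 \F=(2q-4s)\big((Q+s)w-\psi'\chi'\big)+q'w'-q''w .
\end{equation}
In particular, wherever $b=b(s)\ne0$, the function $r=r(s)$ satisfies
\begin{equation}\label{eq:riccati}
 \partial_tr=(2p-4s)\Big(p+s-\frac c4-r^2\Big)+(2kr-\beta)\,p
 -\frac{4s}{b^2}.
\end{equation}
\end{proposition}
\begin{proof}
The differential equation gives $w''=2\psi'\chi'+2(Q+s)w$ and
$((Q+s)w-\psi'\chi')'=q'w$. Therefore
\begin{align*}
 \F'&=2q'\big((Q+s)w-\psi'\chi'\big)+(2q-4s)q'w+q'w''-q'''w\\
    &=\big(4(Q+s)+2q-4s\big)q'w-q'''w=\big((6q-c)q'-q'''\big)w .
\end{align*}
By \eqref{eq:q} this is $\dot qw$, which proves \eqref{eq:flux}.

Now take $\psi=\chi=\psi_s$. By \eqref{eq:variation}, the left side of
\eqref{eq:flux} is $b^2\partial_tr$. At $x=0$ we have $q=w=w'=0$ and
$\psi'=1$, so $\F(0)=4s$. At $x=L$ we have $q=p$, $q'=kp$, $q''=\beta p$,
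$w=b^2$ and $w'=2rb^2$. Inserting these values gives \eqref{eq:riccati}.
\end{proof}

The last term of \eqref{eq:riccati} is the only contribution of the left
endpoint. It vanishes for $s=0$. For $s>0$ it is negative, and we shall
have to bound it.

\subsection{Positivity and a time-integrated bound}
Put
\[
 g(r)=2r^2-2kr+\beta+\frac c2,\qquad
 T_0=\Big(1+\frac18\max_{-1\le r\le0}g(r)^2\Big)^{-1}\le1 .
\]
The time $T_0$ does not depend on the solution.

\begin{lemma}[Nodeless states persist]\label{lem:positive}
Let $u_0\in D(A)$ be nodeless with $r(0)>0$. Then $u(t)$ is nodeless and
satisfies $r(0)\ge-1$ for all $t\le T_0$ with $t<T^*$.
\end{lemma}
\begin{proof}
Write $r_0(t)$ for the value $r(0)$ of the state $u(t)$. As long as $u(t)$
is nodeless, \eqref{eq:riccati} gives
\[
 \dot r_0=2p^2-p\,g(r_0)\ge-\tfrac18\,g(r_0)^2 .
\]
Hence $r_0$ needs a time longer than $T_0$ to descend from $0$ to $-1$.
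Suppose that $t_1\le T_0$, $t_1<T^*$, is the first time at which $u$ is not
nodeless. At that time $\psi_0\ge0$, and $\psi_0$ has a zero in $(0,L]$. An
interior zero would be a double zero, which is impossible. Hence
$\psi_0(L)=0$ and $\psi_0'(L)<0$. Then $r_0(t)\to-\infty$ as
$t\uparrow t_1$, a contradiction.
\end{proof}

For a nodeless datum we put
\begin{equation}\label{eq:N}
 N(u_0)=\norm{u_0}_2+\log^+\frac1{b(0)} .
\end{equation}
This quantity is continuous in $L^2$. The next lemma controls the interior
of the interval by the boundary value $p$.

\begin{lemma}[The boundary value controls the solution]\label{lem:virial}
Under the assumptions of Lemma~\ref{lem:positive}, for $t\le T_0$ with
$t<T^*$,
\begin{align}
 \int_0^tE\,dt'&\le C\Big(1+N(u_0)+\int_0^tp^2\,dt'\Big),\label{eq:intE}\\
 \norm{u(t)}_H^2&\le\norm{u_0}_H^2
 \exp\Big\{C\Big(1+N(u_0)+\int_0^tp^2\,dt'\Big)\Big\}.\label{eq:supE}
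\end{align}
\end{lemma}
\begin{proof}
Write $b_0$ and $r_0$ for the values of $b$ and $r$ at $s=0$. Put
\[
 \Lambda=\psi_0'(L)+2\psi_0(L)=(r_0+2)\,b_0>0,\qquad
 \V=\int_0^Lxq\dx-\log\Lambda .
\]

\emph{Step 1: the derivative of $\V$.} Let $\chi$ solve $\chi''=Q\chi$ with
$\chi(L)=1$ and $\chi'(L)=-2$. By \eqref{eq:variation},
$\dot\Lambda=\int\dot q\,\psi_0\chi\dx$. The Wronskian of $\psi_0$ and
$\chi$ is constant, so $\chi(0)=\Lambda$. In \eqref{eq:flux} with $s=0$ we
therefore have $\F(0)=q'(0)\Lambda$ and
\[
 \F(L)=b_0\Big\{2p\Big(p-\frac c4+2r_0\Big)+kp\,(r_0-2)-\beta p\Big\}.
\]
Since $r_0\ge-1$, we have $|\F(L)|\le C(1+p^2)\Lambda$. Hence
\[
 \Big|\frac d{dt}\log\Lambda+q'(0)\Big|\le C(1+p^2).
\]
On the other hand, \eqref{eq:q} and the boundary conditions give
\[
 \frac d{dt}\int_0^Lxq\dx
 =-q'(0)+(k-L\beta-cL)\,p+3Lp^2+c\int_0^Lq\dx-3E .
\]
The trace $q'(0)$ cancels in the difference. Since $|c\int q\dx|\le E+C$,
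we obtain
\begin{equation}\label{eq:Vdot}
 \dot\V\le-2E+C(1+p^2).
\end{equation}

\emph{Step 2: a lower bound for $\V$.} Let $n$ be the derivative of
$\log(\psi_0/x)$. Then $n=(x\psi_0)^{-1}\int_0^xyQ\psi_0\,dy$ is bounded,
and $Q=n'+2n/x+n^2$. Moreover $n(L)=r_0-1/L$ and
$\int_0^Ln\dx=\log(b_0/L)$. Hence
\[
 \int_0^LxQ\dx=Lr_0-1+\log\frac{b_0}L+\int_0^Lxn^2\dx .
\]
It follows that $\V\ge Lr_0-\log(r_0+2)-C\ge-C$. At $t=0$ we have $r_0>0$,
so $\V(0)\le CN(u_0)$. Integrating \eqref{eq:Vdot}, we obtain
\eqref{eq:intE}.

\emph{Step 3: the norm.} By \eqref{eq:garding},
\[
 \frac d{dt}\norm u_H^2+2\norm{u'}_2^2
 \le2\omega\norm u_H^2-\frac{4L}3\,u(L)^3+\frac23\int_0^Lu^3\dx .
\]
By \eqref{eq:agmon}, $|u(L)|^3\le C|p|\norm u_2\norm{u'}_2$ and
$\int|u|^3\dx\le C\norm u_2^{5/2}\norm{u'}_2^{1/2}$. Young's inequality
absorbs the powers of $\norm{u'}_2$. Since $\norm u_2^{4/3}\le C(1+E)$, we
get $\frac d{dt}\norm u_H^2\le C(1+p^2+E)\norm u_H^2$. Now \eqref{eq:supE}
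follows from \eqref{eq:intE}.
\end{proof}

\subsection{The flux through the left endpoint}
The following estimate concerns a single state. It is linear in $E$. This
matters, because \eqref{eq:intE} bounds $E$ only in $L^1$ in time.

\begin{lemma}[Exponential smallness]\label{lem:left}
Let $u\in L^2$ be nodeless with $r(0)\ge-1$. Then, for $s\ge1$,
\begin{equation}\label{eq:left}
 \frac{4s}{b(s)^2}\le C\,\big(r(s)+1\big)\,\big(s^2+\norm q_2^2\big)\,
 e^{-L\sqrt s/2}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\psi=\psi_s$, and put $\alpha=\sqrt s/2$ and
$f=e^{\alpha(L-x)}\psi$. By \eqref{eq:ode},
\[
 f'^2+(Q+s-\alpha^2)f^2=\big(e^{2\alpha(L-x)}\psi\psi'\big)' .
\]
Integration gives $\aform_0(f)+\frac34s\norm f_2^2=r(s)b(s)^2$. By
\eqref{eq:ground} we have $\aform_0(f)\ge-b(s)^2$. Hence
\begin{equation}\label{eq:expweight}
 \frac34\,s\int_0^Le^{\sqrt s(L-x)}\psi^2\dx\le\big(r(s)+1\big)\,b(s)^2 .
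\end{equation}

We bound the integral from below near $x=0$. Define $\ell\le L/2$ by
\[
 \ell^{-3}=\max\big\{8L^{-3},\,3\norm{Q+s}_2^2\big\}
 \le C\big(s^2+\norm q_2^2\big).
\]
By the Cauchy--Schwarz inequality, $\int_0^\ell y\,|Q+s|\,dy\le1/3$. Let
$\gamma$ be the supremum of $|\psi(x)/x-1|$ on $(0,\ell]$. The equation
\[
 \psi(x)=x+\int_0^x(x-y)(Q+s)\psi\,dy
\]
gives $\gamma\le(1+\gamma)/3$. Thus $\gamma\le1/2$, and $\psi(x)\ge x/2$ on
$[0,\ell]$. The integral in \eqref{eq:expweight} is therefore at least
$e^{L\sqrt s/2}\ell^3/12$. This proves \eqref{eq:left}.
\end{proof}

\section{Blow-up in finite time}\label{sec:blowup}

Throughout this section we assume
\begin{equation}\label{eq:range}
 k>0,\qquad\text{or}\qquad k=0\ \text{ and }\ \beta<0 .
\end{equation}
Section~\ref{sec:main} states the results. The remaining subsections prove
them.

\subsection{The main results}\label{sec:main}
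For $\sigma>0$ put
\begin{equation}\label{eq:ssigma}
 s_\sigma=\frac13\Big(\sigma^2+\frac c4\Big).
\end{equation}
The speed $h$ of the barrier and its escape time
$\tau(\sigma)=\int_\sigma^\infty d\sigma'/h(\sigma')$ are given by
\[
\begin{array}{c|cc}
 &h(\sigma)&\tau(\sigma)\\ \hline
 k>0&k\sigma^3&1/(2k\sigma^2)\\[1mm]
 k=0,\ \beta<0&|\beta|\sigma^2/2&2/(|\beta|\sigma)
\end{array}.
\]

\begin{theorem}[A criterion for blow-up]\label{thm:criterion}
Assume \eqref{eq:range}. There is $\sigma_*>0$, depending only on
$L,c,k,\beta$, with the following property. Let $\sigma_0\ge\sigma_*$, and
let $u_0\in L^2$ be nodeless with
\begin{equation}\label{eq:criterion}
 r(0)>0,\qquad r(s_{\sigma_0})>\sigma_0,\qquad N(u_0)<e^{L\sigma_0/8}.
\end{equation}
Then $T^*(u_0)\le\tau(\sigma_0)$, and
\begin{equation}\label{eq:blowup}
 \lim_{t\uparrow T^*}\norm{u(t)}_2=\infty,\qquad
 \int_0^{T^*}u(L,t)^2\,dt=\infty .
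\end{equation}
The data that satisfy these assumptions form an open subset of $L^2$.
\end{theorem}

The second condition in \eqref{eq:criterion} is the essential one. It holds
when $u_0$ is large and negative near the right endpoint. The third
condition only excludes data that are exponentially large compared with
$\sigma_0$, or extremely close to having a node.

\begin{theorem}[Large negative data]\label{thm:profile}
Assume \eqref{eq:range}. Let $\varphi\in C[0,L]$ be positive on $(0,L]$.
For all large $M$, the datum $-M\varphi$ satisfies the assumptions of
Theorem~\ref{thm:criterion} for some $\sigma_0$. Moreover,
\begin{align*}
 \limsup_{M\to\infty}M\,T^*(-M\varphi)&\le\frac2{k\varphi(L)}
 &&\text{if }k>0,\\
 \limsup_{M\to\infty}\sqrt M\,T^*(-M\varphi)
 &\le\frac4{|\beta|\sqrt{\varphi(L)}}&&\text{if }k=0 .
\end{align*}
\end{theorem}

We may take $\varphi$ smooth and in $D(A)$. The solution is then strong up
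to the blow-up time. For $c=\beta=0$, $k=1/L$ and $\varphi(x)=x$, the
explicit solution of Section~\ref{sec:intro} has
$M\,T^*=1/(k\varphi(L))$. So in that case the first bound is within a
factor $2$ of the true lifespan.

\begin{corollary}[Dissipation does not prevent blow-up]\label{cor:dissipative}
Let $k>0$ and $2\beta+c>k^2$, and let $\varphi$ be as above. The linearized
problem generates an exponentially stable contraction semigroup on $L^2$.
The solution of \eqref{eq:pde} with datum $-M\varphi$ decays exponentially
for small $M$ and blows up in finite time for large $M$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:small} and Theorem~\ref{thm:profile}.
\end{proof}
For $c\ge0$ the corollary applies to all $k>0$ and $\beta>k^2/2$. These
conditions are in Bubnov's class, and $(k,\beta)$ can be arbitrarily close
to $(0,0)$.

\subsection{The barrier}
We evaluate \eqref{eq:riccati} at $s=s_\sigma$. Put $d=p-2s_\sigma$. By
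\eqref{eq:ssigma}, $p+s_\sigma-c/4=d+\sigma^2$. Hence
\begin{equation}\label{eq:R}
 \partial_tr=R-\frac{4s_\sigma}{b^2},\qquad
 R=2d^2+2(\sigma^2-r^2)\,d+(2kr-\beta)(d+2s_\sigma).
\end{equation}
On the curve $r=\sigma$ the terms without $k$ and $\beta$ reduce to the
square $2d^2$. The unknown boundary value $p$ therefore cannot push $r$
down. Put $\delta=1$ if $k>0$, and $\delta=\min\{1,\sqrt{|\beta|}/6\}$ if
$k=0$.

\begin{lemma}[One-way crossing]\label{lem:crossing}
If $\sigma$ is sufficiently large and $\sigma-\delta\le r\le\sigma$, then
\[
 R>d^2+h(\sigma)\qquad\text{for every }d\in\R .
\]
\end{lemma}
\begin{proof}
Minimizing $R-d^2$ over $d$, we obtain
\[
 R-d^2\ge2s_\sigma(2kr-\beta)
 -\tfrac14\big(2(\sigma^2-r^2)+2kr-\beta\big)^2 .
\]
Here $0\le\sigma^2-r^2\le2\delta\sigma$. If $k>0$, the right side is
$\frac43k\sigma^3+O(\sigma^2)$. If $k=0$, it is at least
\[
 \tfrac23|\beta|\sigma^2-4\delta^2\sigma^2-C\sigma
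 \ge\tfrac59|\beta|\sigma^2-C\sigma .
\]
In both cases it exceeds $h(\sigma)$ for large $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
We choose $\sigma_*\ge2$ so large that $\tau(\sigma_*)\le T_0$, and that
Lemma~\ref{lem:crossing} and the inequalities
$\sigma^2/4\le s_\sigma\le\sigma^2$ hold for $\sigma\ge\sigma_*$. We shall
increase $\sigma_*$ once more in Step~2. The assumptions of the theorem
are open in $L^2$, because $r$ and $N$ are continuous on the open set of
nodeless states.

In Steps~1--4 we take $u_0\in D(A)$. We suppose that
$T^*>\tau(\sigma_0)$ and derive a contradiction. The solution is then
strong on $[0,\tau(\sigma_0)]$. Lemmas~\ref{lem:positive}
and~\ref{lem:virial} apply on this interval.

\emph{Step 1: the motion of the barrier.} Let $\sigma(t)$ solve
\begin{equation}\label{eq:sigma}
 \dot\sigma=\big(p(t)-2s_\sigma\big)^2+h(\sigma),\qquad\sigma(0)=\sigma_0 .
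\end{equation}
Since $p$ is continuous, the solution is of class $C^1$. It is increasing,
and $\dot\sigma\ge h(\sigma)$. Hence there is $t_*\le\tau(\sigma_0)\le1$
such that $\sigma$ exists on $[0,t_*)$ and tends to infinity as
$t\uparrow t_*$.

The square in \eqref{eq:sigma} makes $\sigma$ control $p$. Indeed,
$p^2\le2(p-2s_\sigma)^2+8s_\sigma^2\le2\dot\sigma+8\sigma^4$. Thus
$\int_0^tp^2\,dt'\le C\sigma(t)^4$. By \eqref{eq:intE} and the third
condition in \eqref{eq:criterion},
\begin{equation}\label{eq:budget}
 \int_0^t(\sigma^4+E)\,dt'\le C\big(e^{L\sigma_0/8}+\sigma(t)^4\big),
 \qquad t<t_* .
\end{equation}

\emph{Step 2: the total loss at the left endpoint.} By
Lemma~\ref{lem:left} there is a constant $K$, depending only on $L$ and
$c$, such that
\begin{equation}\label{eq:loss}
 \frac{4s_\sigma}{b(s_\sigma)^2}\le K\sigma e^{-L\sigma/4}(\sigma^4+E)
 \qquad\text{whenever }r(s_\sigma)\le\sigma .
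\end{equation}
Define
\[
 e(t)=K\int_0^t\sigma e^{-L\sigma/4}(\sigma^4+E)\,dt' .
\]
We split $[0,t_*)$ into the intervals on which
$\sigma_0+j\le\sigma(t)<\sigma_0+j+1$, $j=0,1,2,\dots$. On each of them we
use \eqref{eq:budget}. This gives
\[
 e(t)\le C\sum_{j\ge0}(\sigma_0+j+1)\,e^{-L(\sigma_0+j)/4}
 \big(e^{L\sigma_0/8}+(\sigma_0+j+1)^4\big)
 \le C\sigma_0^5e^{-L\sigma_0/8}.
\]
The constant does not depend on $u_0$ or $\sigma_0$. We increase
$\sigma_*$ so that the right side is at most $\delta$. Then
$0\le e(t)\le\delta$ on $[0,t_*)$.

\emph{Step 3: the Weyl function stays above the barrier.} Write $r(s,t)$
for the Weyl function of $u(t)$, and put
\[
 y(t)=r\big(s_{\sigma(t)},t\big)-\sigma(t)+e(t).
\]
This function is of class $C^1$, and $y(0)>0$ by \eqref{eq:criterion}.
Suppose that $y$ has a first zero $t_1<t_*$. Then $\dot y(t_1)\le0$. At
time $t_1$ we have $r=\sigma-e\in[\sigma-\delta,\sigma]$. By \eqref{eq:R},
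\[
 \dot y=\big(R-\dot\sigma\big)
 +\Big(\dot e-\frac{4s_\sigma}{b^2}\Big)
 +\frac23\,\sigma\dot\sigma\,\partial_sr .
\]
The first term is positive by Lemma~\ref{lem:crossing} and
\eqref{eq:sigma}. The second is nonnegative by \eqref{eq:loss}. The third
is positive by Lemma~\ref{lem:form}. Thus $\dot y(t_1)>0$, which is
impossible. Hence
\begin{equation}\label{eq:above}
 r\big(s_{\sigma(t)},t\big)>\sigma(t)-\delta,\qquad0\le t<t_* .
\end{equation}

\emph{Step 4: the contradiction.} The solution is strong on $[0,t_*]$.
Hence $|Q|\le Q_*$ on this time interval, for some finite $Q_*$. Put
$\kappa=(s+Q_*)^{1/2}$ and insert $f=\sinh(\kappa x)$ into
\eqref{eq:ground}. We obtain $r(s,t)\le\kappa\coth(\kappa L)$. By
\eqref{eq:ssigma},
\[
 \limsup_{t\uparrow t_*}\frac{r(s_{\sigma(t)},t)}{\sigma(t)}
 \le\frac1{\sqrt3}.
\]
This contradicts \eqref{eq:above}, since $\sigma(t)\to\infty$. Therefore
$T^*\le\tau(\sigma_0)$ for data in $D(A)$.

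\emph{Step 5: data in $L^2$.} Let $u_0\in L^2$ satisfy the assumptions.
Choose $f_n\in D(A)$ with $f_n\to u_0$. For large $n$ these data satisfy
the same assumptions, so $T^*(f_n)\le\tau(\sigma_0)$. By
Proposition~\ref{prop:local}(ii), $T^*(u_0)\le\tau(\sigma_0)$.
Proposition~\ref{prop:local}(i) gives the first assertion in
\eqref{eq:blowup}.

For $t<T^*(u_0)$ the approximate solutions converge in $\X_t$. Their
boundary values at $x=L$ therefore converge in $L^2(0,t)$. Hence
\eqref{eq:supE} holds for $u$. Its left side is unbounded as
$t\uparrow T^*$. Since $u(L,t)=-6p(t)$, the second assertion in
\eqref{eq:blowup} follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:profile}}
For $u_0=-M\varphi$ we have $Q=M\varphi/6-c/4$. Fix $0<\theta<1$ and put
\[
 \sigma_0=\tfrac12\big(\theta M\varphi(L)\big)^{1/2}.
\]
We check the conditions of Theorem~\ref{thm:criterion} for large $M$.

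\emph{Positivity.} The form $\aform_0$ is positive on $W\setminus\{0\}$ for
large $M$. Otherwise there are $M_n\to\infty$ and $f_n\in W$ with
$\norm{f_n}_2=1$ and
\[
 \norm{f_n'}_2^2+\frac{M_n}6\int_0^L\varphi f_n^2\dx\le\frac c4 .
\]
A subsequence converges in $L^2$ to some $f$ with $\norm f_2=1$ and
$\int\varphi f^2\dx=0$. This is impossible. By Lemma~\ref{lem:form} there
is $M_1$ such that $u_0$ is nodeless with $r(0)>0$ for $M\ge M_1$.

\emph{The size of the datum.} Let $\tilde\psi$ be the function $\psi_0$ for
$M=M_1$, and let $M\ge M_1$. Then
\[
 (\psi_0'\tilde\psi-\psi_0\tilde\psi')'
 =\tfrac16(M-M_1)\,\varphi\,\psi_0\tilde\psi\ge0 .
\]
Hence $\psi_0/\tilde\psi$ is nondecreasing, and it tends to $1$ at $x=0$.
Thus $b(0)\ge\tilde\psi(L)>0$ and $N(u_0)=O(M)$. This is smaller than
$e^{L\sigma_0/8}$ for large $M$.

\emph{The Weyl function.} Choose $\theta<\theta'<1$ and $\ell\in(0,L)$ with
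$\varphi\ge\theta'\varphi(L)$ on $[L-\ell,L]$. Put $s=s_{\sigma_0}$ and
\[
 \kappa^2=\frac{\theta'M\varphi(L)}6+s-\frac c4 .
\]
For large $M$ we have $Q+s\ge0$ on $[0,L]$ and $Q+s\ge\kappa^2$ on
$[L-\ell,L]$. Let $f=\psi_s/b(s)$, so that $f(L)=1$. Then
\[
 r(s)=\aform_s(f)\ge\int_{L-\ell}^L(f'^2+\kappa^2f^2)\dx
 \ge\kappa\tanh(\kappa\ell).
\]
The last expression is the minimum of the integral under the constraint
$f(L)=1$. As $M\to\infty$,
\[
 \frac{\kappa^2}{\sigma_0^2}\longrightarrow
 \frac{2\theta'}{3\theta}+\frac13>1 .
\]
Hence $r(s_{\sigma_0})>\sigma_0$ for large $M$.

Theorem~\ref{thm:criterion} now gives $T^*\le\tau(\sigma_0)$. This number
equals $2/(k\theta M\varphi(L))$ if $k>0$, and
$4/(|\beta|(\theta M\varphi(L))^{1/2})$ if $k=0$. We let $M\to\infty$ and
then $\theta\uparrow1$.\hfill$\square$

\begin{remark}[What is not proved]\label{rem:scope}
Our results say nothing about large solutions when $k<0$, or when $k=0$ and
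$\beta\ge0$. At the Colin--Ghidaglia point $k=\beta=0$ the square in
\eqref{eq:R} is still present, but the drift $2s_\sigma(2kr-\beta)$
vanishes. The barrier is then not forced to move. We can only conclude that
global existence at this point, if true, is destroyed by arbitrarily small
lower-order terms in the boundary conditions. We have also used the
Dirichlet condition at $x=0$, in \eqref{eq:riccati} and in
Lemma~\ref{lem:positive}. The conditions of Bubnov's class that involve
$u_{xx}(0,t)$ are not treated.
\end{remark}

\end{document}
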